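\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array,textcomp}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\ratmap}{\dashrightarrow}
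\renewcommand{\arraystretch}{1.15}

\title[Birational solidity via initial forms]{Birational solidity of Fano 3-fold hypersurfaces\\ via initial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okada proved that a quasi-smooth Fano $3$-fold weighted hypersurface of index at least $2$ is birationally solid exactly when it lies in one of five families. We give a short proof of this theorem which uses neither the Sarkisov program nor any classification of divisorial contractions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

All varieties are complex. A \textit{Mori--Fano variety} is a $\mbQ$-factorial terminal Fano variety of Picard number one. Following \cite{AO}, it is called \textit{birationally solid} when every Mori fiber space birational to it has a point as its base.

Let $X = X_d \subset \mbP(a_0,\dots,a_4)$ be a quasi-smooth Fano $3$-fold weighted hypersurface. By definition its singularities are terminal, and its \textit{index} is $\iota = \sum a_i - d$. Such hypersurfaces form $130$ families (\cite{IF,BSa,BSb}; see \cite[Table~1]{ACP} for the numbering). The members of the $95$ families of index $1$ are birationally rigid, by Corti--Pukhlikov--Reid \cite{CPR} and Cheltsov--Park \cite{CP}. Five of the other $35$ families play a special role:
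\begin{itemize}
\item Family \textnumero~100: $X_{18} \subset \mbP(1,2,3,5,9)$.
\item Family \textnumero~101: $X_{22} \subset \mbP(1,2,3,7,11)$.
\item Family \textnumero~102: $X_{26} \subset \mbP(1,2,5,7,13)$.
\item Family \textnumero~103: $X_{38} \subset \mbP(2,3,5,11,19)$.
\item Family \textnumero~110: $X_{21} \subset \mbP(1,3,5,7,8)$.
\end{itemize}
In the remaining $30$ families the two smallest weights satisfy $a_0a_1 < \iota$, so the projection to $\mbP(a_0,a_1)$ has uniruled fibers. This gives the following.

\begin{Thm}[{Abban--Cheltsov--Park \cite[\S 2]{ACP}}] \label{thm:ACP}
If $\iota \ge 2$ and $X$ lies in none of these five families, then $X$ is not birationally solid.
\end{Thm}

The converse was conjectured in \cite{ACP} and proved by Okada. Our purpose is to give a simpler proof.

\begin{Thm}[{Okada \cite{Ok}}] \label{thm:main}
A quasi-smooth Fano $3$-fold weighted hypersurface of index at least $2$ is birationally solid if and only if it lies in Family \textnumero~$100$, $101$, $102$, $103$ or $110$.
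\end{Thm}

The difficulty is the following. A member $X$ of the five families is birational to a second Fano $3$-fold $\hat X$, and in Family \textnumero~110 to a third one $\breve X$ \cite{ACP}. Each new model has a point $\msq$ of type $cE$, $cE/2$ or $cD/2$. This point is the center of a Sarkisov link, so it cannot be excluded by a local inequality such as those of \cite{CCO}. Okada treats it by determining the divisorial contractions to $\msq$. That takes up much of \cite{Ok}, and it rests on the classification theorems of Hayakawa, Kawakita and Yamamoto.

We argue differently. Given a mobile linear system, we pass to the model on which it is the smallest multiple of the anticanonical class, and we prove directly that the associated pair is canonical there. Over $\msq$ we make a single weighted blow-up, after which only quotient singularities remain. Minimality bounds the degree of the system on the exceptional surface, and this controls the smooth points of that surface. The quotient points are controlled by an observation on initial forms (Lemma~\ref{lem:initial}). Family \textnumero~110 also needs a refinement of Kawamata's lemma (Lemma~\ref{lem:quot}(2)), which reduces all valuations over $\msq$ to two explicit ones. We construct no link, we never need the analytic type of $\msq$, and we use no result of \cite{Ok}.

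Several ingredients are due to others. The models are those of \cite{ACP}, written in essentially the coordinates of \cite{Ok}, and the two valuations just mentioned appear in \cite{Ok}. Isolating classes and the quadratic involution come from \cite{CPR}. Lemma~\ref{lem:initial} is an algebraic form of exclusion by the mobile cone \cite{CPR,AZ}, for which irreducible initial forms are also used in \cite[\S 3]{Ok2}. Lemma~\ref{lem:line} is a variant of \cite[Lemma~2.1.8]{CP}. Newton polyhedra have been used before to estimate canonical thresholds, for instance in \cite{St}.

Section~\ref{sec:prelim} contains the general lemmas. The models are described in Section~\ref{sec:models}, and the point $\msq$ is treated in Section~\ref{sec:H}. The proof is completed in Sections~\ref{sec:four} and~\ref{sec:110}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation and basic definitions}

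We work with $\mbZ$-graded factorial complete intersection rings $S = \mbC[\xi_0,\dots,\xi_{c+3}]/(F_1,\dots,F_c)$ of dimension $4$. One variable may have negative degree. Let $V$ be the quotient by $\mbC^*$ of an open subset of the \textit{cone} $\Spec S$ on which all stabilizers are finite, and trivial outside finitely many orbits. Then $-K_V = \mcO(k)$ with $k = \sum \deg \xi_i - \sum \deg F_j$. We say that $V$ is \textit{quasi-smooth} where the cone is smooth. A \textit{quotient point} is a quasi-smooth point with non-trivial stabilizer. The point at which only the variable $\xi$ is non-zero is denoted by $\msp_\xi$.

A mobile linear system $\mcM$ on $V$ is given by a space of homogeneous elements of $S$ with no common factor. We write $f$ for a general element of this space and $M$ for its divisor. Thus \textit{no variable divides $f$}. For an exceptional divisorial valuation $\nu$, we denote by $a(\nu)$ its discrepancy over $V$.

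\begin{Def}
Fix a rational number $\mu>0$. We call $\nu$ \textit{non-canonical} if $\nu(\mcM) > \mu\, a(\nu)$, and then we call its center on $V$ a \textit{non-canonical center}. The pair $(V,\frac1\mu\mcM)$ is \textit{canonical} if there is no such $\nu$.
\end{Def}

Recall that a smooth point $\msp$ with $\mult_\msp M \le \mu$ lies on no non-canonical center.

At a terminal quotient point of type $\frac1r(1,\rho,r-\rho)$, we call the integers $(1,\rho,r-\rho)$ the \textit{Kawamata weights} of the orbifold coordinates. The Kawamata weight of $\xi$ is the least positive residue of $k^{-1}\deg\xi$ modulo $r$. We write $\omega_\msp$ for the associated weighted order. The \textit{Kawamata valuation} $\frac1r\omega_\msp$ has discrepancy $\frac1r$.

\subsection{Framework of the proof}

We will prove the following, where $\hat X$ and $\breve X$ are defined in Section~\ref{sec:models}.

\begin{Thm} \label{thm:main2}
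Let $X$ be a quasi-smooth member of one of the five families, and let $\mcM$ be a mobile linear system on $X$. Then there is a birational map $X \ratmap V$, where $V$ is $X$, $\hat X$ or (in Family \textnumero~$110$) $\breve X$, such that $(V,\frac1\mu\mcM_V)$ is canonical. Here $\mcM_V \sim_\mbQ -\mu K_V$ is the transform of $\mcM$.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:main2}]
By Theorem~\ref{thm:ACP}, we need only show that a member $X$ of the five families is solid. We use the Noether--Fano argument. Suppose that $X$ is birational to a Mori fiber space $W \to B$ with $\dim B>0$. Let $\mcM_W$ be the pull-back of a very ample system on $B$, and apply Theorem~\ref{thm:main2} to its transform on $X$. On a common resolution $Z$ of $V$ and $W$, the class $K_Z+\frac1\mu\mcM_Z$ is $\mbQ$-effective. Hence so is $K_W+\frac1\mu\mcM_W$. But this class is negative on the curves in the fibers of $W\to B$, and these curves cover $W$.
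\end{proof}

\subsection{Methods of exclusion}

Let $\msp$ be a point with trivial stabilizer on a subvariety of a weighted projective space. We say that $\msp$ is \textit{isolated in degree $l$} if it is an isolated common zero of some forms of degree at most $l$. For each irreducible curve through $\msp$, one of these forms does not vanish identically on it. Hence
\begin{equation} \label{eq:isol}
\mult_\msp Z \le l\deg Z \quad \text{for every effective $1$-cycle $Z$.}
\end{equation}
Degrees are always taken with respect to $A=\mcO(1)$.

\begin{Lem}[{cf.\ \cite[\S 5]{CPR}}] \label{lem:std}
Let $V$ be projective with isolated singularities, and let $\mcM\sim_\mbQ-\mu K_V = \mu kA$.
\begin{enumerate}
\item If a curve $C$ is a non-canonical center, then $\mult_C M>\mu$ and $\deg C<k^2A^3$.
\item A smooth point which is isolated in degree $l$, where $lk^2A^3\le4$, is not a non-canonical center.
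\end{enumerate}
\end{Lem}

\begin{proof}
The intersection $Z$ of two general members of $\mcM$ has degree $\mu^2k^2A^3$. In (1) it contains $C$ with multiplicity greater than $\mu^2$. For (2), combine \eqref{eq:isol} with the $4\mu^2$-inequality \cite[Corollary~3.4]{Co00}: if a smooth point $\msp$ is a non-canonical center, then $\mult_\msp Z>4\mu^2$.
\end{proof}

Our other local estimates all come from one inequality.

\begin{Lem} \label{lem:vertex}
Let $\mbZ_r$, $r\ge1$, act diagonally on $\mbC^3_{\xi_1,\xi_2,\xi_3}$, freely outside the origin. Let $f$ be a semi-invariant germ, $\xi^\alpha$ a vertex of its Newton polyhedron, and $N\ge\max\alpha_i$ a positive integer. Then every divisorial valuation $\nu$ centered at the origin of $\mbC^3/\mbZ_r$ satisfies
\[
\nu(f)\le N(a(\nu)+1)-\sum (N-\alpha_i)\,\nu(\xi_i).
\]
\end{Lem}

\begin{proof}
Put $g=f\prod\xi_i^{N-\alpha_i}$. For suitable positive weights, the lowest weight part of $g$ is a multiple of $(\xi_1\xi_2\xi_3)^N$. So $g$ degenerates to this monomial under a one-parameter group. The log canonical threshold is lower semicontinuous in families \cite{DK}, hence $(\mbC^3,\frac1N\operatorname{div}g)$ is log canonical at the origin. The quotient pair is then log canonical \cite[Proposition~5.20]{KM}, that is, $\nu(g)\le N(a(\nu)+1)$.
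\end{proof}

Part (1) of the next lemma is due to Kawamata \cite{Ka}.

\begin{Lem} \label{lem:quot}
Let $\msp$ be a terminal quotient point of type $\frac1r(1,\rho,r-\rho)$. Suppose that $f$ has order at most $\mu$ at $\msp$ for some weights $\theta=(\theta_1,\theta_2,\theta_3)$ with all $\theta_i\ge1$. Then $\mult_CM\le\mu$ for every curve $C$ through $\msp$. Moreover, the following hold.
\begin{enumerate}
\item If $\theta=(1,\rho,r-\rho)$, then $\msp$ lies on no non-canonical center.
\item Suppose that $\msp$ is of type $\frac13(1,1,2)$ and $\theta=(1,1,\frac54)$, or of type $\frac15(1,1,4)$ and $\theta=(1,1,\frac32)$. Then a non-canonical valuation centered at $\msp$ can only be the Kawamata valuation.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a vertex $\xi^\alpha$ of the Newton polyhedron with $\sum\theta_i\alpha_i\le\mu$, and put $N=\sum\alpha_i$. We may assume $N>0$. The multiplicity of $f$ at the origin is at most $N\le\mu$, which gives the first assertion.

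Let $\nu$ be centered at $\msp$. The vector $(\nu(\xi_i))$ is congruent modulo $\mbZ^3$ to $\frac jr(1,\rho,r-\rho)$ for some $1\le j\le r$. Let $\beta\in(0,1]^3$ be its representative, so that $\beta_i\le\nu(\xi_i)$. The toric boundary is log canonical and its log canonical divisor is Cartier, so $\ell=a(\nu)+1-\sum\beta_i$ is a non-negative integer. Since $\sum\beta_i\ge1+\frac jr$, and by Lemma~\ref{lem:vertex}, we have
\[
a(\nu)\ge \tfrac jr+\ell,\qquad \nu(f)\le\sum\alpha_i(\beta_i+\ell).
\]
Therefore $\nu(f)\le\mu\,a(\nu)$ as soon as $\beta_i+\ell\le\theta_i(\frac jr+\ell)$ for all $i$.

In (1) this holds because $\beta_i\le\theta_ij/r$. In (2) it is clear unless $i=3$ and $j<r$. It then reads $3j+\ell\ge4$ for $r=3$, and $j+\ell\ge2$ for $r=5$. So it fails only for $(j,\ell)=(1,0)$. In that case $\nu(\xi_i)=\beta_i$ and $\nu$ is a log canonical place of the toric boundary. Thus $\nu$ is toric, and it is the Kawamata valuation.
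\end{proof}

Next we explain how to bound the order of $f$. Here $S$ may also be a $\mbZ^2$-graded complete intersection domain of dimension $5$. Let $O$ be an orbit in the smooth locus of $\Spec S$ whose ideal is locally generated by three of the variables. Give these three variables positive rational weights, and let $\omega$ be the weighted order along $O$. Then assign to \textit{every} variable $\xi$ the weight $\omega(\xi)$, and write $\ini(P)$ for the lowest weight part of a polynomial $P$.

\begin{Lem} \label{lem:initial}
Suppose that $\ini(F_1),\dots,\ini(F_c)$ generate a prime ideal of height $c$. Let $\lambda$ be a linear function of the degree such that $\omega(\xi)\le\lambda(\xi)$ for all variables $\xi$ with at most one exception. Then $\omega(f)\le\lambda(f)$ for every homogeneous $f\in S$ which is divisible by no variable.
\end{Lem}

\begin{proof}
Sending each variable to its leading form along $O$ maps the polynomial ring to a polynomial ring in three variables over $\mbC(O)$. The image has transcendence degree $\dim O+3=\dim S$. So the kernel is a prime of height $c$. It contains the $\ini(F_j)$, hence it is generated by them.

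Represent $f$ by a homogeneous polynomial $P$. If $\ini(P)$ has weight less than $\omega(f)$, then it lies in the kernel, and we can raise the lowest weight of $P$ by subtracting an element of $(F_1,\dots,F_c)$. After finitely many steps, every monomial of $P$ has weight at least $\omega(f)$. One of these monomials does not involve the exceptional variable, and its weight is at most $\lambda(f)$.
\end{proof}

\begin{Rem} \label{rem:irred}
At a point $\msp_\eta$ of a hypersurface, the initial form will usually be $\eta^j\xi+P$, where $P$ does not involve $\xi$. This is irreducible as soon as one term of $P$ is prime to $\eta$. Our tables display such a term and suppress non-zero constant coefficients. In checking them it helps to note that, for the Kawamata weights, all monomials of an equation have the same weight modulo $r$.
\end{Rem}

\begin{Lem} \label{lem:line}
Suppose that $-K_V=\mcO(1)$ and that $V$ contains the coordinate line $\Delta=\mbP(d_0,d_1)$ of two variables $\xi_0,\xi_1$ of coprime positive degrees $d_0,d_1$. Suppose that every other variable has degree at most $d_0d_1-d_0-d_1$. Let $\mu$ be a positive integer with $\deg f\le\mu$ and $\kappa:=\mult_\Delta M\le\mu$. Then a quasi-smooth point $\msp\in\Delta$ with $\xi_0\xi_1\ne0$ is not a non-canonical center.
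\end{Lem}

\begin{proof}
Call the other variables $\eta_1,\dots,\eta_{c+2}$. Number them so that the minor $J=\det(\partial F_i/\partial\eta_j)_{j\ge3}$ is non-zero at $\msp$. Then $\xi_0,\xi_1,\eta_1,\eta_2$ are local coordinates on the cone, and
\[
\deg J=d_0+d_1-1+\deg\eta_1+\deg\eta_2 .
\]
By Cramer's rule, $D_i=J\,\partial/\partial\eta_i$ is a derivation of $S$ for $i=1,2$. Its degree is at most $d_0d_1-1$.

Let $\sum c_i\,\eta_1^i\eta_2^{\kappa-i}$ be the leading form of $f$ along $\Delta$. Up to a non-zero constant, $J^\kappa c_i$ is the restriction of $D_1^iD_2^{\kappa-i}f$ to $\Delta$. This is a form in $\xi_0,\xi_1$ of degree at most $\mu d_0d_1$. So each non-zero $c_i$ vanishes at $\msp$ to order at most $\mu$.

Take local coordinates $(\eta,\eta_1,\sigma)$ on $V$ at $\msp$, where $\eta$ is a general linear combination of $\eta_1,\eta_2$ and $\sigma$ is a parameter on $\Delta$. The lexicographically first monomial of $f$ is $\eta_1^\kappa\sigma^j$ with $j\le\mu$, and it is a vertex of the Newton polyhedron. For $\nu$ centered at $\msp$, Lemma~\ref{lem:vertex} with $N=\mu$ gives $\nu(f)\le\mu(a(\nu)+1-\nu(\eta))\le\mu\,a(\nu)$.
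\end{proof}

\section{The Fano models} \label{sec:models}

From now on $X=(F=0)$ is a quasi-smooth member of one of the five families. We name the coordinates $x,y,z,t,w$ as in Table~\ref{tab:deg}, so that $\deg y=\iota$. Note that $\deg x=3$ in Family \textnumero~103.

\subsection{Defining equations}

\begin{Lem} \label{lem:normal}
The coordinates can be chosen as follows.
\begin{enumerate}
\item In Families \textnumero~$100$--$103$ we have $F=w^2+F_0(x,y,z,t)$, and $F_0$ contains $y^{d/2}$. It has exactly one term divisible by $t^3$, which is $t^3x$ in Family \textnumero~$101$ and $t^3z$ otherwise. In the four families it contains, respectively: $z^6$; at least one of $tz^5$ and $xz^7$; $xz^5$; $xz^7$.
\item In Family \textnumero~$110$ we have
\[
F=z(w^2+xz^3+\alpha y^2z^2)+Q,\qquad Q=w\,g(x,y,t)+h(x,y,z,t),
\]
where $xz^4$ does not occur in $Q$, and $Q|_{x=0}=t^3+y^7+\delta wty^2+\gamma zty^3$. Here $\alpha,\gamma,\delta\in\mbC$.
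\end{enumerate}
\end{Lem}

\begin{proof}
By quasi-smoothness, for each variable $\eta$ the polynomial $F$ contains a monomial $\eta^j$ or $\eta^j\xi$. This forces the monomials listed in (1), and $zw^2,xz^4,t^3,y^7$ in (2). In (1), complete the square in $w$ and take the coefficient of $t^3$ as a coordinate. In (2), take the coefficient of $w^2$ as $z$, remove the terms divisible by $zw$ other than $zw^2$ by completing the square, and rescale.
\end{proof}

We define a bigraded ring $R$ in six cases: one for each family, and a second one for Family \textnumero~110, called case $110'$. In case $110'$ we first introduce a variable $v$ and present $X$ by the equations
\[
v-w^2-xz^3-\alpha y^2z^2=0,\qquad vz+Q=0.
\]
In every case we adjoin a variable $u$ with $\deg u=0$, and we define a second grading $\deg'$ by $\deg'x=0$ and Table~\ref{tab:deg}. We use $u$ to homogenize the equations of $X$ with respect to $\deg'$, and we let $R$ be the ring so defined. Put $\zeta=t$ in case $110'$ and $\zeta=z$ otherwise, and set
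\[
e=\deg'\zeta,\qquad \wt=\frac{\deg\zeta\cdot\deg'-\,e\cdot\deg}{\deg x}.
\]

\begin{table}[ht]
\caption{The three gradings. The degrees of the equations follow the semicolon.} \label{tab:deg}
\small
\begin{tabular}{llll}
\hline
case & $\deg(x,y,z,t,w,v)$ & $\deg'(u,y,z,t,w,v)$ & $\wt(x,u,y,z,t,w,v)$\\
\hline
$100$ & $1,2,3,5,9;\ 18$ & $1,1,1,3,5;\ 10$ & $-1,3,1,0,4,6;\ 12$\\
$101$ & $1,2,3,7,11;\ 22$ & $1,1,1,4,6;\ 12$ & $-1,3,1,0,5,7;\ 14$\\
$102$ & $1,2,5,7,13;\ 26$ & $1,1,2,4,7;\ 14$ & $-2,5,1,0,6,9;\ 18$\\
$103$ & $3,2,5,11,19;\ 38$ & $3,1,1,7,11;\ 22$ & $-1,5,1,0,8,12;\ 24$\\
$110$ & $1,3,5,7,8;\ 21$ & $1,1,1,2,3;\ 7$ & $-1,5,2,0,3,7;\ 14$\\
$110'$ & $1,3,5,7,8,16;\ 16,21$ & $1,1,2,2,3,5;\ 6,7$ & $-2,7,1,4,0,5,3;\ 10,7$\\
\hline
\end{tabular}
\end{table}

We record what is needed of the homogenized equations. Consider a monomial $x^iy^*z^jt^kw^l$ of $F$.

In cases $100$--$103$ it is multiplied by $u^{1+(i+j-k-l)/2}$. So the equation $G$ of $R$ satisfies
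\begin{equation} \label{eq:G4}
G|_{u=0}=w^2+t^3z+\varepsilon t^2y^*,\qquad \partial_uG|_{u=t=w=0}\in\mbC^*y^{d/2}
\end{equation}
for some $\varepsilon\in\mbC$, with $t^3x$ in place of $t^3z$ in case $101$.

In case $110$ it is multiplied by $u^{(i+2j+k-l)/3}$, and
\begin{equation} \label{eq:G110}
G|_{u=0}=zw^2+\delta wty^2+\varepsilon xwy^4+y^7,\qquad \partial_uG|_{u=y=w=0}=t^3.
\end{equation}

In case $110'$ a monomial of $Q$ is multiplied by $u^{(i-j+k-l)/3}$. The exponent is negative only for $zw^2$, $yz^2w$, $y^2z^3$ and $xz^4$. The monomials prime to $y$ with exponent zero are $x^3z^2w$ and $xztw$. None of these six monomials occurs in $Q$. So the equations of $R$ are
\begin{equation} \label{eq:G110b}
uv-w^2-xz^3-\alpha y^2z^2=0,\quad vz+Q'=0,\qquad Q'\in(u,y),\quad Q'|_{u=z=w=0}=y^7.
\end{equation}

The bidegrees of $u$, $x$ and $\zeta$ are primitive in the lattice generated by all the bidegrees. Hence, if $\xi$ is one of these three variables, then $R[1/\xi]$ is a Laurent polynomial ring over $R/(\xi-1)$. The ring $R/(u-1)$ is the coordinate ring of $X$.

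\begin{Lem} \label{lem:R}
The ring $R$ is a factorial complete intersection. The singular locus of $\Spec R$ is contained in the union of the $u$-axis and the $(x,\zeta)$-plane.
\end{Lem}

\begin{proof}
The cone over $X$ is a $4$-dimensional hypersurface which is smooth outside the origin, so it is factorial by Grothendieck's theorem \cite[XI, 3.14]{SGA2}. Thus $R[1/u]$ is factorial, and it is smooth outside the $u$-axis.

The ring $R/(u)$ is a domain of dimension $4$. This is clear from \eqref{eq:G4} and \eqref{eq:G110}. In case $110'$, the locus $u=z=0$ has dimension $3$, and where $u=0$ and $z\ne0$ the equations can be solved for $x$ and $v$; this suffices since complete intersections are unmixed. It follows that $R$ is a complete intersection domain in which $u$ is prime. It is factorial by Nagata's criterion.

Consider a singular point with $u=0$. By \eqref{eq:G4} we get successively $w=0$, $t=0$, $y=0$. By \eqref{eq:G110} we get successively $w=0$, $y=0$, $t=0$. In case $110'$ the Jacobian minor for $(x,v)$ is $-z^4$, so $z=0$. The equations then give $w=y=0$, and the minor for $(u,z)$ is $v^2$, so $v=0$.
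\end{proof}

\subsection{The models and their weighted blow-ups}

Let $X'=\Proj R/(x-1)$, with the grading $\deg'$. We write $X'=\breve X$ in case $110'$ and $X'=\hat X$ otherwise. The open sets $(x\ne0)\subset X$ and $(u\ne0)\subset X'$ are isomorphic, both being the torus quotient of $\Spec R[1/xu]$. By Lemma~\ref{lem:R}, $X'$ has a factorial coordinate ring and is quasi-smooth outside $\msq:=\msp_\zeta$.

Let $\varphi\colon Y\to X'$ be the weighted blow-up of $\msq$ with weights $\frac1e\wt$. A neighborhood of its exceptional divisor is the quotient of $\Spec R/(\zeta-1)$ minus the $x$-axis by the grading $\wt$. The exceptional divisor is $H=(x=0)$. We always work on $Y$ in this chart. It is quasi-smooth by Lemma~\ref{lem:R}, and its open set $(u\ne0)$ is the open set $(\zeta\ne0)$ of $X$. By Table~\ref{tab:deg}, on each of $X$, $X'$ and this chart we have $-K=\mcO(k)$, where $k$ is the degree of $y$.

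Now let $\mcM\subset|\mcO_X(n)|$ be mobile. Homogenizing its elements and removing their common power of $u$, we obtain a space of elements of $R$ of some bidegree $(n,n')$ with no common factor. It defines the transforms of $\mcM$ on $X'$ and on $Y$, which we still call $\mcM$. Thus $\mcM\sim_\mbQ-\frac n\iota K_X$ on $X$ and $\mcM\sim-n'K_{X'}$ on $X'$. We write $\hat n$ or $\breve n$ for $n'$ according as $X'$ is $\hat X$ or $\breve X$.

\begin{Lem} \label{lem:compare}
\begin{enumerate}
\item Let $\msp\in X$ be $\msp_t$ in cases $100$--$103$, $\msp_w$ in case $110$, and $\msp_z$ in case $110'$. Let $r$ be its index. Then
\[
\omega_\msp(f)\le\frac n\iota+\frac r{\deg x}\Bigl(\frac n\iota-n'\Bigr).
\]
\item At $\msp=\msp_v\in\breve X$ we have $\omega_\msp(f)\le\breve n+5(\breve n-\hat n)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Write $\msp=\msp_\eta$ and $E=(u=0)\subset X'$. For a bihomogeneous $P\in R$ prime to $u$, the rational function $P^r/\eta^{\deg P}$ on $X$ has order
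\[
(\deg'\eta\cdot\deg P-r\deg'P)/\deg x
\]
along $E$. On $(x,y,z,t,w)$ this takes, in the six cases, the values
\[
(3,1,4,0,2),\ (4,1,5,0,2),\ (4,1,6,0,3),\ (7,1,8,0,4),\ (3,1,7,5,0),\ (2,1,0,4,1).
\]
So $E$ has center $\msp$, and $r\ord_E$ gives the orbifold coordinates their Kawamata weights. Hence $\omega_\msp\le r\ord_E$. Taking $P=f$, and using that the value on $y$ is $1$, we get (1).

(2) On the common affine chart $x=u=1$, the functions $y,z,t,w,v,f$ have poles of order $1,1,2,3,6,\hat n$ along $E=(u=0)\subset\hat X$. So, for the forms $P=u,y,z,t,w,f$ on $\breve X$, the function $P^5/v^{\deg'P}$ has order $6,1,7,2,3,6\breve n-5\hat n$ along $E$. The orbifold coordinates at $\msp_v$ are $y,t,w$, with Kawamata weights $1,2,3$. We conclude as in (1).
\end{proof}

\section{Exclusions over the point $\msq$} \label{sec:H}

In this section we assume that $\mu:=n'\le n/\iota$. Put $b=(n-\iota\mu)/\deg x\ge0$, and let $k=\wt y$. Then $m:=\wt f=k\mu-eb$. Since $K_Y=\mcO(-k)$ and $H=\mcO(-e)$ near $H$, we have
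\begin{equation} \label{eq:crepant}
m\le k\mu,\qquad K_Y+\tfrac1\mu\mcM=\varphi^*\bigl(K_{X'}+\tfrac1\mu\mcM\bigr)+\tfrac b\mu H.
\end{equation}

Table~\ref{tab:H} gives the degree $d_H=\mcO_H(1)^2$, the curve $\Gamma=(y=0)\subset H$, and the quotient points of $Y$ on $H$. We denote by $\msp_{tw}$ the point $w^2+t^3=0$ of the $(t,w)$-line.

\begin{table}[ht]
\caption{The exceptional divisor $H$.} \label{tab:H}
\small
\begin{tabular}{lllll}
\hline
case & $d_H$ & $k\wt(w)d_H$ & equations of $\Gamma$ & quotient points\\
\hline
$100$ & $1/6$ & $1$ & $w^2+t^3+cu^4$, $c\ne0$ & $\msp_{tw}$, two points on the $(u,w)$-line\\
$101$ & $2/15$ & $14/15$ & $w^2+ctu^3$ & $\msp_u,\ \msp_t$\\
$102$ & $1/15$ & $3/5$ & $w^2+t^3$ & $\msp_u,\ \msp_{tw}$\\
$103$ & $1/20$ & $3/5$ & $w^2+t^3$ & $\msp_u,\ \msp_{tw}$\\
$110$ & $1/15$ & $14/15$ & $w^2+ut^3$ & $\msp_u,\ \msp_t$\\
$110'$ & $1/6$ & $5/6$ & $w^2+v^2z,\ u+vz$ & $\msp_z,\ \msp_v$\\
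\hline
\end{tabular}
\end{table}

\subsection{Quotient points}

\begin{Lem} \label{lem:Hquot}
Let $\msp\in H$ be a quotient point of $Y$. In case $110$ the hypothesis of Lemma~\ref{lem:quot}(2) holds at $\msp$. In the other cases $\omega_\msp(f)\le\mu$.
\end{Lem}

\begin{proof}
In case $100$, either point on the $(u,w)$-line is moved to $\msp_u$ by a change $w\mapsto w\pm\sqrt{-c}\,u^2$. We use the weights $\omega$ of Table~\ref{tab:Yquot}. They are those of Lemma~\ref{lem:quot}(2) in case $110$, and the Kawamata weights otherwise. The variables before the semicolon are orbifold coordinates. The orders of the variables after it are read off from the equations. At $\msp_u$ in case $101$ we have $(c,c')\ne(0,0)$, and one of $t,x$ is eliminated.

The initial forms generate a prime ideal of the required height. This is clear at $\msp_{tw}$. Elsewhere it follows from Remark~\ref{rem:irred}, after eliminating $u$ by the second form in case $110'$. Comparison with Table~\ref{tab:deg} shows that $\omega(\xi)\le\wt(\xi)/k$ for every variable $\xi\ne x$. So $\omega(f)\le m/k\le\mu$ by Lemma~\ref{lem:initial}.
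\end{proof}

\begin{table}[ht]
\caption{The quotient points of $Y$ on $H$.} \label{tab:Yquot}
\small
\begin{tabular}{lllll}
\hline
case & point & $r$ & weights & initial forms\\
\hline
$100$ & $\msp_u$ & $3$ & $(x,y,t;w)=(2,1,1;3)$ & $u^2w+t^3+\cdots$\\
$100$ & $\msp_{tw}$ & $2$ & $(x,u,y)=(1,1,1)$ & $w^2+t^3$\\
$101$ & $\msp_u$ & $3$ & $(x,y,t,w)=(2,1,2,1)$ & $cu^3t+c'u^5x+w^2+\cdots$\\
$101$ & $\msp_t$ & $5$ & $(u,y,w;x)=(3,1,2;4)$ & $t^3x+w^2+\cdots$\\
$102$ & $\msp_u$ & $5$ & $(y,t,w;x)=(1,1,4;3)$ & $u^4x+t^3+\cdots$\\
$102$ & $\msp_{tw}$ & $3$ & $(x,u,y)=(1,2,1)$ & $w^2+t^3$\\
$103$ & $\msp_u$ & $5$ & $(y,t,w;x)=(1,3,2;4)$ & $u^5x+w^2+\cdots$\\
$103$ & $\msp_{tw}$ & $4$ & $(x,u,y)=(3,1,1)$ & $w^2+t^3$\\
$110$ & $\msp_u$ & $5$ & $(y,w,t;x)=(1,1,\frac32;2)$ & $u^3x+w^2+\alpha u^2y^2$\\
$110$ & $\msp_t$ & $3$ & $(x,y,w;u)=(1,1,\frac54;\frac52)$ & $t^3u+w^2$\\
$110'$ & $\msp_z$ & $4$ & $(y,w,v;x,u)=(1,1,3;2,3)$ & $z^3x+w^2+\alpha y^2z^2,\ \ u+vz+\cdots$\\
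$110'$ & $\msp_v$ & $3$ & $(x,y,w;z,u)=(1,1,2;4,4)$ & $uv-w^2,\ \ u+vz+\delta wy^2$\\
\hline
\end{tabular}
\end{table}

\subsection{Smooth points}

\begin{Lem} \label{lem:Hsm}
Let $\msp\in H$ be a smooth point of $Y$. Then $\mult_\msp M\le\mu$, except possibly when $\msp\in\Gamma$ in case $101$ with $c=0$. In all cases, $\msp$ is not a non-canonical center of $(Y,\frac1\mu\mcM)$.
\end{Lem}

\begin{proof}
Suppose that $\msp\notin\Gamma$. We claim that $\msp$ is isolated on $H$ in degree $\wt w$. If $k=1$, use the forms $\xi-\lambda_\xi y^{\wt\xi}$ vanishing at $\msp$. In case $110'$ we omit $\xi=u$, which is a polynomial in the other variables on $H$. In case $110$ the surface $H$ is
\[
w^2+ut^3+y^7+\delta wty^2+\gamma uty^3+\alpha u^2y^2=0\quad\text{in }\mbP(5_u,2_y,3_t,7_w).
\]
Here we use $t^2-\lambda y^3$ and $u-\lambda'yt$ if $t\ne0$ at $\msp$. We use $t$ and $w-\lambda uy$ if $t=0\ne u$, and we use $t$ and $u$ if $t=u=0$. This proves the claim. By \eqref{eq:isol}, \eqref{eq:crepant} and Table~\ref{tab:H},
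\[
\mult_\msp M\le\mult_\msp(M\cdot H)\le\wt(w)\,m\,d_H\le\mu.
\]

Suppose that $\msp\in\Gamma$ and that we are not in the excepted case. By Table~\ref{tab:H}, the curve $\Gamma$ is irreducible and reduced, and it is smooth at $\msp$. Its degree is $kd_H$. Write $f|_H=y^jf_1$ with $f_1|_\Gamma\ne0$. Then $j\le\mu$, and since $k^2d_H\le1$ we get
\[
\mult_\msp M\le j+\ord_\msp(f_1|_\Gamma)\le j+(m-jk)kd_H\le j+(\mu-j)k^2d_H\le\mu.
\]

In the excepted case, $\Gamma$ is supported on the line $\mbP(3_u,5_t)$. It passes through $\msp_u$, so $M$ has multiplicity at most $\mu$ along it by Lemmas~\ref{lem:Hquot} and~\ref{lem:quot}. The other variables have degrees $-1,1,7$, and $7=3\cdot5-3-5$. So Lemma~\ref{lem:line} applies.
\end{proof}

\begin{Prop} \label{prop:q}
Suppose that $\mu=n'\le n/\iota$. In case $110$, suppose also that $\mu\le\breve n$. Then $\msq$ is not a non-canonical center of $(X',\frac1\mu\mcM)$. In case $110'$, neither is any curve through $\msq$.
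\end{Prop}

\begin{proof}
By Lemmas~\ref{lem:quot}, \ref{lem:Hquot} and~\ref{lem:Hsm}, $M$ has multiplicity at most $\mu$ along every curve in $H$. In case $110'$ the same holds for every curve meeting $H$, which gives the last assertion.

By the same lemmas, $(Y,\frac1\mu\mcM)$ has no non-canonical valuation with center in $H$, apart possibly from the Kawamata valuations of $\msp_u$ and $\msp_t$ in case $110$. Since $b\ge0$ in \eqref{eq:crepant}, it remains to show at these two points that
\[
\omega_\msp(f)\le\mu+b\,\omega_\msp(x),\qquad\text{where } b=n-3\mu.
\]

The point $\msp=\msp_u\in Y$ is the point $\msp_z\in X$, and $\omega_\msp(x)=2$. Lemma~\ref{lem:compare}(1) in case $110'$ gives $\omega_\msp(f)\le2n-5\breve n\le2n-5\mu=\mu+2b$.

At $\msp=\msp_t$ we apply Lemma~\ref{lem:initial} to the bigraded ring $R$. On $(x,y,z,t,w,u)$ the order $\omega_\msp$ takes the values $(1,1,0,0,2,4)$. By \eqref{eq:G110} the initial form is $t^3u+zw^2+\delta wty^2$, which is irreducible. The function $\lambda=\deg-2\deg'$ takes the values $(1,1,3,3,2,-2)$, so $u$ is the only exception. Hence $\omega_\msp(f)\le n-2\mu=\mu+b$.
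\end{proof}

\section{Families \textnumero~100, 101, 102 and 103} \label{sec:four}

Put $\mu=\min\{n/2,\hat n\}$. Let $V=X$ if $\mu=n/2$, and let $V=\hat X$ otherwise. Then $\mcM\sim_\mbQ-\mu K_V$ and $-K_V=kA$, with $k=2$ on $X$ and $k=1$ on $\hat X$. If $V=\hat X$, then $\msq$ is not a non-canonical center by Proposition~\ref{prop:q}. So Theorem~\ref{thm:main2} for these families follows from the next two lemmas.

\begin{Lem} \label{lem:4quot}
No quotient point $\msp$ of $V$ lies on a non-canonical center.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:quot}(1), it is enough to show that $\omega_\msp(f)\le\mu$. For $\msp_t\in X$ this is Lemma~\ref{lem:compare}(1). The other quotient points are those of Table~\ref{tab:4quot}, together with one point of index $3$ in Family \textnumero~103. In Family \textnumero~100, $X$ has two quotient points on the $(z,w)$-line, and either is moved to $\msp_z$ by a change $w\mapsto w+\lambda z^3$.

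\begin{table}[ht]
\caption{Quotient points of $X$ and $\hat X$.} \label{tab:4quot}
\small
\begin{tabular}{lllll}
\hline
family & point & $r$ & weights & initial form\\
\hline
$100$ & $\msp_z\in X$ & $3$ & $(x,y,t;w)=(2,1,1;3)$ & $z(z^2w+t^3+\cdots)$\\
$102$ & $\msp_z\in X$ & $5$ & $(y,t,w;x)=(1,1,4;3)$ & $z(z^4x+t^3+\cdots)$\\
$101$ & $\msp_z\in X$ & $3$ & $(x,y,t,w)=(2,1,2,1)$ & $cz^5t+c'z^7x+w^2+\cdots$\\
$103$ & $\msp_z\in X$ & $5$ & $(y,t,w;x)=(1,3,2;4)$ & $z^7x+w^2+\cdots$\\
$100$ & $\msp_t\in\hat X$ & $3$ & $(u,y,w;z)=(1,1,2;4)$ & $t^3z+w^2+\cdots$\\
$101$ & $\msp_{tw}\in\hat X$ & $2$ & $(u,y,z)=(1,1,1)$ & $w^2+t^3$\\
$102$ & $\msp_t\in\hat X$ & $4$ & $(u,y,w;z)=(1,1,3;6)$ & $t^3z+w^2+\cdots$\\
$103$ & $\msp_t\in\hat X$ & $7$ & $(u,y,w;z)=(3,1,4;8)$ & $t^3z+w^2+\cdots$\\
\hline
\end{tabular}
\end{table}

In each row, the weight of a variable is at most its degree divided by $k$, with the possible exception of $x$ on $X$ and of $z$ on $\hat X$. So Lemma~\ref{lem:initial} settles all but the first two rows.

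In the first two rows we add a variable, as in the unprojections of \cite[\S 4]{ACP}. Write $F=zP+P_1$, where $zP=\ini(F)$. Then $P\equiv t^3\pmod z$, and $\ini(P_1)$ contains $w^2$. Present $X$ by the equations $s-P=zs+P_1=0$. Since $P$ does not divide $\ini(P_1)$, we have $\omega_\msp(s)=2\omega_\msp(w)$. This is $6$ or $8$, while $\frac12\deg s$ is $\frac{15}2$ or $\frac{21}2$, respectively. The initial forms are $P$ and $zs+\ini(P_1)$. Together with $z$ they form a regular sequence. Once $z$ is inverted, they can be solved for $s$ and for $w$ (respectively $x$). So they generate a prime ideal of height $2$, and Lemma~\ref{lem:initial} applies.

Finally, the point of index $3$ in Family \textnumero~103 is $\msp_\eta$, where $\eta=x$ on $X$ and $\eta=u$ on $\hat X$. Every monomial of the equation other than $w^2$ has total degree $\equiv1\pmod3$ in $y,z,t$. After replacing one of $y,z,t$ by a new coordinate $\xi$, the terms of total degree $1$ add up to $\eta^j\xi$. The other two of these variables have weight $1$, while $w$ has weight $2$ and $\xi$ has weight $4$. The initial form is $\eta^j\xi+w^2+\cdots$, and Lemma~\ref{lem:initial} applies with $\xi$ as the exception.
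\end{proof}

\begin{Lem}
No curve and no smooth point of $V$ is a non-canonical center.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:4quot} we need only consider curves which avoid the quotient points. Such a curve has degree at least $1$, except on $\hat X$ in Family \textnumero~102, where it has degree at least $\frac12$. In the four families, $k^2A^3$ equals $\frac4{15},\frac4{21},\frac4{35},\frac4{165}$ on $X$ and $\frac23,\frac12,\frac14,\frac2{21}$ on $\hat X$. So Lemma~\ref{lem:std}(1) applies.

Forgetting $w$ makes $V$ a double cover of some $\mbP(b_0,b_1,b_2,b_3)$ with $b_0\le\dots\le b_3$, and $A^3=2/(b_0b_1b_2b_3)$. A point at which the coordinate $\xi_j$ of this space is non-zero is isolated in degree $b_2b_3$ by forms $\xi_i^{b_j}-\lambda_i\xi_j^{b_i}$, $i\ne j$. We have $b_2b_3k^2A^3=2k^2/(b_0b_1)\le4$, so Lemma~\ref{lem:std}(2) applies.
\end{proof}

\section{Family \textnumero~110} \label{sec:110}

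\subsection{A birational involution}

The equation of $\hat X$ has the form
\[
zw^2+w\,\hat g(u,y,t)+\hat h(u,y,z,t)=0.
\]
Let $\tau$ be the birational involution $w\mapsto-w-\hat g/z$.

\begin{Lem} \label{lem:inv}
Let $\msp=\msp_w\in\hat X$. If $\omega_\msp(f)>\hat n$, then the transform of $\mcM$ by $\tau$ has degree less than $\hat n$ on $\hat X$.
\end{Lem}

\begin{proof}
The orbifold coordinates $u,y,t$ have Kawamata weights $1,1,2$. If $\hat g=0$, then the initial form $zw^2+\hat h|_{z=0}$ is irreducible, and Lemma~\ref{lem:initial} with the exception $z$ gives $\omega_\msp(f)\le\hat n$. So $\hat g\ne0$, and $\omega_\msp(z)=4$.

Let $\nu=\frac13\omega_\msp$. Then $\nu(z/u)=1$, and the residues of $y/u$ and $t/u^2$ are algebraically independent. So $\nu$ lies over the plane $(z=0)$ in $\mbP(1_u,1_y,1_z,2_t)$. The divisor $Z=(z=0)\subset\hat X$ is prime by factoriality, and it dominates the same plane because $\hat g\ne0$. Hence the Galois involution $\tau$ interchanges $\nu$ and $\ord_Z$.

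The form $\tau^*f$ has degree $\hat n$ and is regular outside $Z$. Its order along $Z$ is $\nu(f/u^{\hat n})=\frac13(\omega_\msp(f)-\hat n)>0$. So all the forms $\tau^*f$ are divisible by $z$.
\end{proof}

We replace $\mcM$ by its transform under $\tau$ if this lowers $\hat n$. By Lemma~\ref{lem:inv} we then have
\begin{equation} \label{eq:pw}
\omega_\msp(f)\le\hat n\quad\text{at }\msp=\msp_w\in\hat X.
\end{equation}
Put $\mu=\min\{n/3,\hat n,\breve n\}$. The next three propositions complete the proof of Theorem~\ref{thm:main2}, and hence of Theorem~\ref{thm:main}.

\subsection{The model $X$}

\begin{Prop}
If $\mu=n/3$, then $(X,\frac1\mu\mcM)$ is canonical.
\end{Prop}

\begin{proof}
The quotient points $\msp_z$ and $\msp_w$ lie on no non-canonical center, by Lemmas~\ref{lem:compare}(1) and~\ref{lem:quot}(1). A curve avoiding them has degree at least $1$, while $k^2A^3=\frac9{40}$. By Lemma~\ref{lem:std}, it remains to show that every smooth point is isolated in degree $15$.

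This is clear if $x\ne0$. Otherwise we use $x$ and the linear combinations of $y^5,z^3,tw$ which vanish at the point. It suffices to see that, on the cone over $(x=0)\setminus\{\msp_w\}$, the map $(y,z,tw)$ has finite fibers and does not take the value $0$. By Lemma~\ref{lem:normal}, $t^2F|_{x=0}$ is a monic quintic in $t$ with coefficients in $\mbC[y,z,tw]$. So $t$ takes finitely many values on a fiber. The same then holds for $w$ if $t\ne0$ or $z\ne0$. Finally, each of the conditions $t=z=0$ and $y=z=0$ defines only $\msp_w$.
\end{proof}

\subsection{The model $\hat X$}

\begin{Prop}
If $\mu=\hat n$, then $(\hat X,\frac1\mu\mcM)$ is canonical.
\end{Prop}

\begin{proof}
Here $A^3=\frac76$. The point $\msq$ is excluded by Proposition~\ref{prop:q}. The quotient points are $\msp_w$ and $\msp_t$. At $\msp_t$ the weights are $(y,z,w;u)=(1,1,1;3)$, and the initial form is $t^3u+zw^2+\delta wty^2$. So $\omega_{\msp_t}(f)\le\mu$ by Lemma~\ref{lem:initial}. Together with \eqref{eq:pw}, this shows that neither quotient point lies on a non-canonical center.

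The line $\Delta=(u=y=z=0)=\mbP(2_t,3_w)$ lies on $\hat X$ and has degree $\frac16$. It passes through $\msp_t$, so $\mult_\Delta M\le\mu$. Hence Lemma~\ref{lem:line} excludes the smooth points of $\hat X$ on $\Delta$. The other smooth points are isolated in degree $3$, and Lemma~\ref{lem:std}(2) excludes them.

By Lemma~\ref{lem:std}(1), it remains to show that $\mult_CM\le\mu$ for an irreducible curve $C$ of degree $1$. The net $|A|$ defines a map $\pi=(u:y:z)$ with base locus $\Delta$. Its members are prime divisors by factoriality. Two of them meet in a cycle $\Delta+\Lambda$, where $\Lambda$ is effective of degree $1$.

Suppose that $\pi(C)$ is a curve. Through a general point of $C$ there passes a component of a fiber of $\pi$, of degree at most $1$. It varies with the point, so it is not a base curve of $\mcM$. Intersecting it with $M$ gives $\mult_CM\le\mu$.

Suppose that $\pi(C)$ is a point. Then $\Pi\cdot\Pi'=\Delta+C$ for general members $\Pi,\Pi'$ of the pencil in $|A|$ through $C$. This pencil is not spanned by $u$ and $z$, because the cycle $(u=z=0)$ contains $2\Delta$ by \eqref{eq:G110}. So the equation of $\Pi$ involves $y$. The part of the equation of $\hat X$ which is linear in $u,y,z$ is $t^3u+w^2z$, hence $\Pi$ is quasi-smooth along $\Delta$. The normal bundle of $\Delta$ in $\Pi$ is $\mcO(3-1-7)=\mcO(-5)$. So on $\Pi$ we have
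\[
\Delta^2=-\tfrac56,\qquad C\cdot\Delta=\tfrac16-\Delta^2=1.
\]
Let $c_0$ and $c_1$ be the coefficients of $\Delta$ and $C$ in $M|_\Pi$. Intersecting with $\Delta$ and with $A$, we get
\[
c_1-\tfrac56c_0\le\tfrac16\mu,\qquad c_1+\tfrac16c_0\le\tfrac76\mu.
\]
Adding five times the second inequality to the first gives $\mult_CM\le c_1\le\mu$.
\end{proof}

\subsection{The model $\breve X$}

\begin{Prop}
If $\mu=\breve n$, then $(\breve X,\frac1\mu\mcM)$ is canonical.
\end{Prop}

\begin{proof}
Here $A^3=\frac7{10}$, and the only points with non-trivial stabilizer are $\msq$ and $\msp_v$. Neither lies on a non-canonical center, by Proposition~\ref{prop:q} and Lemmas~\ref{lem:compare}(2) and~\ref{lem:quot}(1). A curve avoiding them has degree at least $1$, so it is excluded by Lemma~\ref{lem:std}(1).

By \eqref{eq:G110b}, the locus $u=y=0$ is given by $w^2+z^3=vz=0$. A point of this locus with $z\ne0$ is isolated by $u$, $y$ and a form $t-\lambda z$. A point outside this locus is isolated in degree $5$. Since $5A^3<4$, Lemma~\ref{lem:std}(2) excludes all these points.

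The remaining smooth points lie on the line $\Delta=(u=y=z=w=0)=\mbP(2_t,5_v)$. It passes through $\msp_v$, so $\mult_\Delta M\le\mu$. The other variables have degree at most $3=2\cdot5-2-5$, and Lemma~\ref{lem:line} applies.
\end{proof}

\begin{Rem}
The proof also recovers the pliability sets found in \cite{Ok}. Each $X'$ has class group $\mbZ$ by Lemma~\ref{lem:R}. It is terminal, because all the quotient points above are terminal and $H$ has discrepancy $\wt(y)/e>0$. So $X'$ is a Mori--Fano $3$-fold. Let $W$ be a Mori--Fano $3$-fold birational to $X$, and apply Theorem~\ref{thm:main2} to the transform of a very ample complete linear system on $W$. Since the resulting pair is canonical, the Noether--Fano--Iskovskikh criterion \cite[Theorem~4.2]{Co95} shows that $V\ratmap W$ is an isomorphism. Thus the Mori fiber spaces birational to $X$ are exactly $X$, $\hat X$ and, in Family \textnumero~110, $\breve X$.
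\end{Rem}

\end{document}
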